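\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pet}[1]{\overline{C(k)}_{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Gradings on symmetric composition algebras]{Gradings on Symmetric
Composition Algebras through One Linear Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Elduque's classification of the group gradings on
symmetric composition algebras over an arbitrary field. Apart from the gradings
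that come from doubling, the problem is reduced to the normal form of one
operator on a graded space of dimension three.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Elduque determined the group gradings on octonion algebras in \cite{Eld98}, and
those on symmetric composition algebras in \cite[Theorem 4.5]{Eld09}, in both
cases over any field. Graded symmetric composition algebras have since served to
describe gradings on the Albert algebra and on Lie algebras of types $D_4$,
$F_4$, $E_6$ and $E_8$ (see \cite{Eld09,EK12,EK13}).

The proof in \cite{Eld09} splits according to the neutral component. When this
has no nonzero idempotent, the algebra is recognized from two generators by
working out a multiplication table. Otherwise, the nine types of gradings on
octonions are examined one at a time. Along the way, the argument draws on the
analysis of automorphisms of order $3$ in \cite{EP96} and on the isomorphism
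criterion for Okubo algebras of characteristic $3$ in \cite{Eld97}. We know of
no other proof of the full statement; the recent paper \cite{Eld22}, for
instance, relies on this one.

\smallskip

Our purpose is to prove the same theorem without any of those results. Call an
element $x$ a \emph{pivot} if $n(x)=0\ne n(x,x*x)$, where $n$ is the norm. The
proof rests on two facts, each a short consequence of the defining identities in
every characteristic.
\begin{itemize}
\item A nonzero homogeneous element of norm zero always yields a homogeneous
pivot (Lemmas \ref{le:pivot} and \ref{le:graded}).
\item In dimension eight, right multiplication by a pivot restricts to an
operator on a three dimensional subspace. This operator and a volume form
determine the algebra (Theorem \ref{th:rigid}).
\end{itemize}
Thus, unless the grading group has exponent $2$, only linear algebra is left.
Exponent $2$ takes a single doubling argument. The division of the algebras of
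dimension at least $4$ into para-Hurwitz and Okubo algebras is not assumed, but
is obtained on the way. What is quoted without proof is textbook material,
recalled at the beginning of Sections \ref{se:Hurwitz} and \ref{se:symmetric}.

Several ingredients are borrowed. Pivots, the subspace and the operator just
mentioned all occur in the proof of \cite[Proposition 3.9]{Eld09}, where they are
used to find a second generator. What is added here is that they form a complete
invariant and can be chosen compatibly with the grading. Lemma \ref{le:pivot}
imitates a familiar way of producing idempotents in Cayley algebras (see the
proof of \cite[Lemma 2.4]{Eld18}). Lemma \ref{le:graded}(i), the use of the
commutative center, and the element $w$ in Proposition \ref{pr:doubling} come
from \cite{Eld09}. The alternative between doubling and a Peirce decomposition,
and the final sorting of degrees, are modelled on the octonion case
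(\cite{Eld98}, \cite[\S 3]{EK12}).

\medskip

Some terminology is needed. Algebras are taken over an arbitrary field $k$, with
algebraic closure $\bar k$. A \emph{grading} of an algebra $A$ by a group $G$ is
a decomposition $A=\oplus_{g\in G}A_g$ with $A_gA_h\subseteq A_{gh}$. The
\emph{support} $\{g: A_g\neq 0\}$ is required to generate $G$, and the grading is
\emph{nontrivial} if $G$ is. An abelian $G$ is the \emph{universal grading group}
if, whenever an abelian group $G'$ grades $A$ with the same nonzero components,
some homomorphism $G\to G'$ takes the $G$-degree of each component to its
$G'$-degree.

\medskip

Section \ref{se:Hurwitz} fixes the notation for unital composition algebras.
Section \ref{se:symmetric} describes a symmetric composition algebra in terms of
a pivot. Gradings are treated in Section \ref{se:gradings}, where the
classification appears as Theorem \ref{th:main}.

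\section{Hurwitz algebras}\label{se:Hurwitz}

The facts recalled here can be found in \cite[\S 33]{KMRT} and
\cite[Chapter 2]{ZSSS}.

A \emph{composition algebra} is a nonzero algebra with a multiplicative quadratic
form $n$ whose polar form $n(a,b)=n(a+b)-n(a)-n(b)$ is nondegenerate. A unital
one $(C,\cdot,n)$ is a \emph{Hurwitz algebra}; an example is $\Mat_2(k)$ with the
determinant. Hurwitz algebras are alternative, and have dimension $1$, $2$, $4$
(quaternion algebras) or $8$ (Cayley algebras). With $\bar a=n(a,1)1-a$, they
satisfy
\begin{equation}\label{eq:CH}
a\cdot\bar a=n(a)1,\qquad\text{that is,}\qquad a^{\cdot 2}=n(a,1)a-n(a)1.
\end{equation}
In dimensions $4$ and $8$, only the scalars commute with every element. If $Q$ is
a quaternion subalgebra of a Cayley algebra $C$, and $u\in Q^\perp$ has norm
$-\alpha\ne0$, then $u^{\cdot2}=\alpha 1$ and $C=Q\oplus Q\cdot u$ is the
Cayley--Dickson double $CD(Q,\alpha)$.

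The \emph{split Cayley algebra} $C(k)$ has a basis
$e_1,e_2,u_1,u_2,u_3,v_1,v_2,v_3$, in which $(e_1,e_2)$ and the $(u_i,v_i)$ are
mutually orthogonal hyperbolic pairs. The nonzero products of basis elements are,
with $i$ taken modulo $3$,
\begin{gather*}
e_1\cdot e_1=e_1,\quad e_2\cdot e_2=e_2,\quad
u_i\cdot v_i=-e_1,\quad v_i\cdot u_i=-e_2,\\
e_1\cdot u_i=u_i\cdot e_2=u_i,\qquad e_2\cdot v_i=v_i\cdot e_1=v_i,\\
u_i\cdot u_{i+1}=-u_{i+1}\cdot u_i=v_{i+2},\qquad
v_i\cdot v_{i+1}=-v_{i+1}\cdot v_i=u_{i+2}.
\end{gather*}
Hence any generators $g_1,g_2,g_3$ of an abelian group with $g_1+g_2+g_3=0$
define a grading
\begin{equation}\label{eq:Gamma}
\Gamma(g_1,g_2,g_3):\qquad \deg e_1=\deg e_2=0,\quad \deg u_i=g_i,\quad
\deg v_i=-g_i.
\end{equation}

The following observation (compare \cite[\S 4]{Eld18}) will be needed twice.

\begin{lemma}\label{le:w}
If an element $w\ne1$ of a Hurwitz algebra has $n(w)=1$ and $w^{\cdot3}=1$, then
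$w\notin k1$ and $w^{\cdot2}+w+1=0$.
\end{lemma}
\begin{proof}
A scalar whose square and cube are $1$ equals $1$, so $w\notin k1$. Put
$t=n(w,1)$. Then $tw-1=w^{\cdot2}=w^{-1}=t1-w$ by \eqref{eq:CH}, whence $t=-1$.
\end{proof}

\section{Symmetric composition algebras and pivots}\label{se:symmetric}

A composition algebra $(S,*,n)$ is \emph{symmetric} if $n(a*b,c)$ is invariant
under cyclic permutations of $a,b,c$. This invariance will often be used without
comment. From now on $S$ denotes such an algebra, and $a^2$ means $a*a$. Its
dimension is $1$, $2$, $4$ or $8$, and the following identities hold
\cite[\S 34]{KMRT}:
\begin{gather}
(a*b)*a=n(a)b=a*(b*a),\label{eq:flex}\\
(a*b)*c+(c*b)*a=n(a,c)b=a*(b*c)+c*(b*a).\label{eq:lin}
\end{gather}
Taking $b=a$ and $c=a^2$, we see that
\begin{equation}\label{eq:squares}
n(a)=0\quad\Longrightarrow\quad a*a^2=a^2*a=0,\qquad a^2*a^2=n(a,a^2)a.
\end{equation}

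If $\tau$ is an automorphism of a Hurwitz algebra $C$ and $\tau^3=\id$, the
product $a*b=\tau(\bar a)\cdot\tau^2(\bar b)$ makes $C$ a symmetric composition
algebra, the \emph{Petersson algebra} $\bar C_\tau$. For $\tau=\id$ this is the
\emph{para-Hurwitz algebra} $\bar C$. Conversely (\cite[Theorem 2.5]{EP96}; see
also \cite[\S 34]{KMRT}), for a nonzero idempotent $e$ of $S$ the formulas
\begin{equation}\label{eq:idem}
a\cdot b=(e*a)*(b*e),\qquad \tau(a)=e*(e*a)=n(a,e)e-a*e
\end{equation}
define a Hurwitz algebra $C=(S,\cdot,n)$ with unity $e$ and an automorphism
$\tau$ of $C$, such that $\tau^3=\id$ and $S=\bar C_\tau$. If $\tau=\id$, then
$e$ is called a \emph{para-unit}. So $S$ is para-Hurwitz exactly when it has a
para-unit.

Three automorphisms of $C(k)$ of order $3$ enter the classification. Each fixes
$e_1$ and $e_2$, and acts on the $v_i$ by the inverse transpose of its action on
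the $u_i$:
\[
\tau_{st}: u_i\mapsto u_{i+1};\qquad
\tau_{nst}: u_1\mapsto u_2\mapsto -u_1-u_2,\ \ u_3\mapsto u_3;\qquad
\tau_\omega: u_i\mapsto\omega^iu_i.
\]
The last one requires $\omega\in k$ with $\omega^3=1\neq\omega$, and hence
$\chr k\ne3$. The \emph{pseudo-octonion algebra} is $P_8(k)=\Pet{\tau_{st}}$, and
$S$ is an \emph{Okubo algebra} if $S\otimes\bar k\cong P_8(\bar k)$.

Given $\alpha,\beta\in k^\times$, with cube roots $\lambda,\mu\in\bar k$, the
Okubo algebra $\calO_{\alpha,\beta}$ is the $k$-span in $P_8(\bar k)$ of
\[
x_{1,0}=-\lambda e_1,\quad x_{-1,0}=-\lambda^{-1}e_2,\quad
x_{i,1}=-\lambda^i\mu u_i,\quad x_{-i,-1}=-\lambda^{-i}\mu^{-1}v_i,
\]
for $i=-1,0,1$. With the conventions $x_{0,0}=0$, $x_{i+3,j}=\alpha x_{i,j}$ and
$x_{i,j+3}=\beta x_{i,j}$, its multiplication is
\[
x_{i,j}*x_{i',j'}=\epsilon\, x_{i+i',j+j'},\qquad
\epsilon=-1,0,1\ \text{ for }\ ij'-ji'\equiv 0,1,2\pmod 3,
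\]
respectively. This is \cite[Table 2]{Eld09}; see also \cite[\S 1]{Eld22}. The
\emph{standard} gradings by $\bZ_3^2$ and by $\bZ_3$ give $x_{i,j}$ the degrees
$(\bar\imath,\bar\jmath)$ and $\bar\jmath$. The elements $x_{1,0}$ and $x_{0,1}$
generate the algebra: if they are homogeneous of degrees $h$ and $g$ in some
grading by an abelian group, then $3h=3g=0$ and $x_{i,j}$ has degree $ih+jg$.

\medskip

Recall that $x\in S$ is a \emph{pivot} if $n(x)=0\ne n(x,x^2)$. The next lemma
shows that pivots exist whenever the norm is isotropic.

\begin{lemma}\label{le:pivot}
If $a\neq0$ has norm $0$ and is not a pivot, then $a$ or $a^2$ is a nonzero
element of square zero. If $a^2=0$ and $n(a,b)=1$, then $a*b$ is a pivot.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:squares}. For the second, put $x=a*b$.
Since $n(a)^2=n(a^2)=0$, we have $n(x)=0$ and $x*a=0$, while \eqref{eq:lin} gives
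$a*x=a$. Moreover $n(a,x)=n(a^2,b)=0$ and $n(a,x^2)=n(x*a,x)=0$. Two more
applications of \eqref{eq:lin} now give
\[
x^2*a=-(a*x)*x=-a,\qquad a*(x^2*x^2)=-x^2*(x^2*a)=-a.
\]
Thus $x^2*x^2\ne0$, and $x$ is a pivot by \eqref{eq:squares}.
\end{proof}

Fix a pivot $x$, and put $\alpha=n(x,x^2)$ and $y=\alpha^{-1}x^2$. By
\eqref{eq:squares},
\begin{equation}\label{eq:E}
n(y)=0,\quad n(x,y)=1,\quad x^2=\alpha y,\quad y^2=\alpha^{-1}x,\quad x*y=y*x=0.
\end{equation}
Hence $E=kx+ky$ is a nondegenerate subalgebra, and $W=E^\perp$ satisfies
$E*W+W*E\subseteq W$. Define
\[
U=W*x,\qquad V=W*y,\qquad T\colon U\to U,\quad Tu=-u*x.
\]
The element $y$ is a pivot too, and starting from it interchanges $x$ with $y$
and $U$ with $V$. Replacing $x$ by $\lambda x$ keeps $U$ and $V$, and replaces
$T$ by $\lambda T$.

\begin{proposition}\label{pr:Peirce}
Let $u,u',u''$ range over $U$, and $v$ over $V$.
\begin{enumerate}
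\item[(i)] $S=E\oplus U\oplus V$. The norm vanishes on $U$ and on $V$, and its
polar form puts them in duality. Moreover, $U=\{a\in S: x*a=0,\ n(x,a)=0\}$.
\item[(ii)] $U*U\subseteq V$ and $V*V\subseteq U$.
\item[(iii)] $T^3=\alpha\,\id$ and, if $T^t\colon V\to V$ is the transpose of $T$,
\[
\begin{aligned}
x*u&=u*y=0,& u*x&=-Tu,& y*u&=-T^{-1}u,\\
y*v&=v*x=0,\quad& x*v&=-T^tv,\quad& v*y&=-(T^t)^{-1}v,
\end{aligned}
\]
\[
u*v=-n(T^{-1}u,v)x,\qquad v*u=-n(Tu,v)y.
\]
\item[(iv)] The trilinear form $\delta(u,u',u'')=n(T^{-1}u*Tu',u'')$ is
alternating.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By \eqref{eq:lin},
\begin{equation}\label{eq:split}
a=(y*a)*x+(x*a)*y
\end{equation}
for all $a$, so $W=U+V$. The norm vanishes on $U$ and on $V$ because it is
multiplicative. As $W$ is nondegenerate, the sum is direct and the summands are
dual. For $u=a*x$ with $a\in W$, we get $x*u=0$ from \eqref{eq:flex}, and
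$u*y=-(y*x)*a=0$ from \eqref{eq:lin}. Conversely, if $x*a=0$ and $n(x,a)=0$, then
$n(x^2,a)=0$. So $a\in W$, and $a\in U$ by \eqref{eq:split}.

(ii) We have $y*(u*u')=-u'*(u*y)=0$ and $n(y,u*u')=n(u'*y,u)=0$. Hence
$u*u'\in V$, by (i) for the pivot $y$. The other inclusion is symmetric.

(iii) By \eqref{eq:lin}, $T^2u=(u*x)*x=-x^2*u=-\alpha\, y*u$. Then
\eqref{eq:split} gives $T^3u=\alpha(y*u)*x=\alpha u$, and the first row follows.
By symmetry $y*v=v*x=0$ and $x*v,\,v*y\in V$. By (ii), $u*v$ and $v*u$ are
orthogonal to $U$ and $V$, so they lie in $E$. These four products are now read
off from
\begin{gather*}
n(x*v,u)=n(v*u,x)=n(u*x,v),\qquad n(u*v,x)=n(x*u,v)=0,\\
n(v*y,u)=n(u*v,y)=n(y*u,v),\qquad n(v*u,y)=n(u*y,v)=0.
\end{gather*}

(iv) We have $\delta(u,u',u'')=n\bigl((y*u)*(u'*x),u''\bigr)$. This vanishes for
$u''=u$ and for $u''=u'$, since $u*(y*u)=0=(u'*x)*u'$ by \eqref{eq:flex}. These
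two conditions make a trilinear form alternating.
\end{proof}

\begin{theorem}\label{th:rigid}
Let $\dim S=8$, so that $\dim U=3$. Then $\delta\ne0$ and $\det T=\alpha$.
Moreover, $(U,T,\delta)$ determines $S$: if $(U',T',\delta')$ comes from a pivot
$x'$ of a symmetric composition algebra $S'$, then every linear bijection
$U\to U'$ carrying $T$ to $T'$ and $\delta$ to $\delta'$ extends to an
isomorphism $S\to S'$ with $x\mapsto x'$.
\end{theorem}
\begin{proof}
The definition of $\delta$, and \eqref{eq:lin} combined with Proposition
\ref{pr:Peirce}(iii), give
\begin{gather}
n(u*u',u'')=\delta(Tu,T^{-1}u',u''),\label{eq:UU}\\
(u*u')*v=n(u,v)u'-n(Tu',v)T^{-1}u.\label{eq:VV}
\end{gather}
If $n(u,v)=1$ and $u'\notin kT^{-1}u$, the right side of \eqref{eq:VV} is not
zero. So $U*U\ne0$, and $\delta$ is a volume form by \eqref{eq:UU}. The same
equation then shows that no nonzero $u''$ is orthogonal to $U*U$, so the products
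$u*u'$ span $V$. For $a,b,c\in U$,
\[
\delta(Ta,Tb,Tc)=n(a*T^2b,Tc)=n(T^2b*Tc,a)=\delta(T^3b,c,a)=\alpha\,\delta(a,b,c),
\]
which means that $\det T=\alpha$.

Finally, extend the given bijection by $x\mapsto x'$, $y\mapsto y'$, and by its
inverse transpose on $V$. This is an isometry, and $\alpha=\det T=\alpha'$. It
preserves the products in \eqref{eq:E} and in Proposition \ref{pr:Peirce}(iii).
It preserves those in $U*U$ by \eqref{eq:UU}, and then those in $V*V$ by
\eqref{eq:VV}.
\end{proof}

For example, let $\tau$ be one of $\id$, $\tau_{st}$, $\tau_{nst}$,
$\tau_\omega$. In $\Pet{\tau}$ we have $e_1^2=e_2$, $u_i*e_1=-\tau(u_i)$ and
$v_i*e_1=0$. So $e_1$ is a pivot, with
\begin{equation}\label{eq:model}
\begin{gathered}
U=ku_1+ku_2+ku_3,\qquad T=\tau|_U,\\
T^{-1}u_i*Tu_{i+1}=v_{i+2},\qquad \delta(u_1,u_2,u_3)=1.
\end{gathered}
\end{equation}

\begin{corollary}\label{co:forms}
Let $x$ be a pivot of $S$, where $\dim S\ge4$. If $T$ is scalar, then $S$ is
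para-Hurwitz. Otherwise $\dim S=8$ and the following hold.
\begin{enumerate}
\item[(i)] An element $u\in U$ is a cyclic vector for $T$ if and only if it is a
pivot. In that case, with $\beta=n(u,u^2)$, there is an isomorphism
$S\to\calO_{\alpha,\beta}$ such that $x\mapsto-x_{1,0}$ and $u\mapsto-x_{0,1}$.
\item[(ii)] If $U=P\oplus L$ for an invariant plane $P$ and an invariant line
$L$, there is an isomorphism $S\to\Pet{\tau_{nst}}$ taking $kx$, $P$, $L$ to
$ke_1$, $ku_1+ku_2$, $ku_3$.
\item[(iii)] If $U=L_1\oplus L_2\oplus L_3$ for invariant lines $L_i$, then $k$
contains a primitive cube root of unity $\omega$ for which there is an
isomorphism $S\to\Pet{\tau_\omega}$ taking $kx$ to $ke_1$ and $L_i$ to $ku_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $T$ is scalar, rescale $x$ so that $T=\id$, and hence $\alpha=1$. Then $x+y$
is a para-unit, by \eqref{eq:E} and Proposition \ref{pr:Peirce}(iii). If $T$ is
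not scalar, then $\dim U>1$ and $\dim S=8$.

(i) By \eqref{eq:UU}, $\delta(u,Tu,T^2u)=\alpha\,n(u,u^2)$, which proves the
equivalence. For such a $u$, the expressions of $T$ and $\delta$ in the basis
$u,Tu,T^2u$ depend only on $\alpha$ and $\beta$. By Proposition
\ref{pr:Peirce}(i), the elements $-x_{1,0}$ and $-x_{0,1}$ of
$\calO_{\alpha,\beta}$ form a pair of the same kind as $x$ and $u$, with the same
scalars. So Theorem \ref{th:rigid} applies.

(ii) Rescale $x$ so that $T|_L=\id$. Then $\alpha=1$, and $w=T|_P$ satisfies
$w^3=1\neq w$ and $\det w=1$. By Lemma \ref{le:w} in $\End(P)\cong\Mat_2(k)$, $w$
is not scalar and $w^2+w+1=0$. Choose $u_1\in P$ so that $u_1$ and $u_2=Tu_1$ are
independent, and $u_3\in L$ with $\delta(u_1,u_2,u_3)=1$. Now apply Theorem
\ref{th:rigid} and \eqref{eq:model}.

(iii) Rescale as in (ii), with $P=L_1\oplus L_2$ and $L=L_3$. Then $w$ acts on
$L_1$ and $L_2$ by scalars $\omega$ and $\omega^{-1}$, where
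$\omega^3=1\neq\omega$. Choose $u_i\in L_i$ with $\delta(u_1,u_2,u_3)=1$, and
conclude in the same way.
\end{proof}

Note that, by the rational canonical form, (ii) applies to any nonscalar $T$ that
has no cyclic vector. Two known results (see \cite[\S 3]{Eld09}) follow quickly.

\begin{corollary}\label{co:split}
The algebras $\Pet{\tau_{nst}}$ and $\Pet{\tau_\omega}$ are isomorphic to
$P_8(k)$.
\end{corollary}
\begin{proof}
The second is isomorphic to the first by Corollary \ref{co:forms}(ii). In the
first, take $x=e_1+u_1$ and $z=e_2+u_3+v_2-v_1$, so that $n(x)=n(z)=n(x,z)=0$.
Since $\tau_{nst}$ maps $v_1\mapsto v_2-v_1\mapsto-v_2\mapsto v_1$,
\begin{align*}
x*x&=(e_2-u_2)\cdot(e_2+u_1+u_2)=e_2-u_2+v_3,\\
z*z&=(e_1-u_3+v_2)\cdot(e_1-u_3-v_1)=e_1+v_2,\\
x*z&=(e_2-u_2)\cdot(e_1-u_3-v_1)=0.
\end{align*}
Thus $n(x,x^2)=n(z,z^2)=1$, and $z$ lies in the space $U$ of the pivot $x$. As
$\delta(z,Tz,T^2z)=1$, $T$ is not scalar, and Corollary \ref{co:forms}(i) gives
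an isomorphism onto $\calO_{1,1}\cong P_8(k)$.
\end{proof}

\begin{corollary}\label{co:dichotomy}
If $\dim S\geq4$, then $S$ is para-Hurwitz or an Okubo algebra. In the first
case, a para-unit spans the commutative center
$\{z\in S: z*a=a*z\text{ for all }a\in S\}$.
\end{corollary}
\begin{proof}
The last assertion holds because the commutative center of a quaternion or Cayley
algebra is $k1$. By Lemma \ref{le:pivot}, $S\otimes\bar k$ has a pivot. If its
operator $T$ is not scalar, Corollaries \ref{co:forms} and \ref{co:split} give
$S\otimes\bar k\cong P_8(\bar k)$. If it is scalar, $S\otimes\bar k$ has a
para-unit $e$. The commutative center of $S$ is then spanned by some
$z=\lambda e$ with $\lambda\in\bar k^\times$. From $z^2=\lambda z$ we get
$\lambda\in k$, so $e\in S$.
\end{proof}

\section{Group gradings}\label{se:gradings}

Throughout this section $S=\oplus_{g\in G}S_g$ is a nontrivially graded symmetric
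composition algebra. Since $S*S\neq0$, its dimension is at least $2$.

\begin{lemma}\label{le:graded}
\hfill
\begin{enumerate}
\item[(i)] $G$ is abelian. In additive notation, $n(S_g,S_h)=0$ unless $g+h=0$,
and $n(S_g)=0$ unless $2g=0$.
\item[(ii)] If some nonzero homogeneous element has norm $0$, in particular if
$2G\ne0$, then $S$ has a homogeneous pivot.
\item[(iii)] If $2G=0$, then all the $S_g$, $g\in G$, have the same dimension and
contain elements of nonzero norm.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $n(S_g,S_h)\ne0$ and $S_f\neq0$. By \eqref{eq:lin}, $f=gfh$ or $f=hfg$.
The choice $f=g$ gives $h=g^{-1}$, and then $g$ commutes with every $f$ in the
support. By nondegeneracy, each $g$ in the support admits such an $h$, so $G$ is
abelian. The last claim follows from \eqref{eq:flex}.

(ii) By Lemma \ref{le:pivot}, either there is a homogeneous pivot or some
$0\ne a\in S_g$ has $a^2=0$. In the latter case choose $b\in S_{-g}$ with
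$n(a,b)=1$. Then $a*b\in S_0$ is a pivot.

(iii) By (i), each nonzero $S_g$ is nondegenerate, so it has an element of
nonzero norm. Multiplication by that element is bijective by \eqref{eq:flex}, so
$\dim S_{g+h}=\dim S_h$ for all $h$. These $g$ generate $G$.
\end{proof}

Observe that if $e\in S_0$ is a nonzero idempotent, the same subspaces grade the
Hurwitz algebra in \eqref{eq:idem}, and $\tau$ is an isometry preserving each of
them.

\begin{proposition}\label{pr:small}
Suppose that $\dim S=2$ or that $S$ is para-Hurwitz. Then either $S_0$ contains a
para-unit of $S$, or $G=\bZ_3$ and $S=kx\oplus kx^2$ for a pivot $x$ of degree
$\bar1$.
\end{proposition}
\begin{proof}
If $\dim S\geq4$, the para-unit spans the commutative center, which is graded
because $G$ is abelian. A nonzero homogeneous idempotent has degree $0$.

Let $\dim S=2$. If $2G\neq0$, there is a pivot $x\in S_h$. Then
$S=kx\oplus kx^2$, and $3h=0$ by \eqref{eq:squares}. If $2G=0$, then $S$ is the
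sum of two nonisotropic lines $S_0$ and $S_g$, and $S_0$ is spanned by an
idempotent $e$. The corresponding $\tau$ fixes $e$ and acts on $S_g$ by a scalar
whose square and cube are $1$. So $\tau=\id$.
\end{proof}

In the next two results, assume that $\dim S=8$ and that $S$ is not para-Hurwitz.

\begin{proposition}\label{pr:doubling}
Let $2G=0$. Then $S=\bar C_\tau$, where
\begin{equation}\label{eq:double}
\begin{gathered}
C=CD(Q,\alpha)=Q\oplus Q\cdot u,\qquad \tau|_Q=\id,\qquad \tau(u)=w\cdot u,\\
w\in Q\setminus k1,\qquad w^{\cdot2}+w+1=0,
\end{gathered}
\end{equation}
for a quaternion algebra $Q$ and $u^{\cdot 2}=\alpha\in k^\times$. With
$K=k1+kw$, the grading is one of
\begin{gather}
G=\bZ_2:\qquad S_{\bar0}=Q,\quad S_{\bar1}=Q\cdot u;\label{eq:Z2}\\
G=\bZ_2^2:\qquad
\begin{aligned}
S_{(\bar0,\bar0)}&=K,& S_{(\bar1,\bar0)}&=K^\perp\cap Q,\\
S_{(\bar0,\bar1)}&=K\cdot u,& S_{(\bar1,\bar1)}&=(K^\perp\cap Q)\cdot u.
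\end{aligned}\label{eq:Z22}
\end{gather}
If $\chr k=3$, then $S$ has a homogeneous pivot.
\end{proposition}
\begin{proof}
Choose a subgroup $H$ of index $2$, an element $g\notin H$, and $u\in S_g$ with
$n(u)\ne0$. By Lemma \ref{le:graded}, $Q=\oplus_{h\in H}S_h$ is a nondegenerate
subalgebra of dimension $4$, orthogonal to $u$. By Corollary \ref{co:dichotomy}
it has a para-unit $e$, which spans its graded commutative center and so lies in
$S_0$. Use $e$ in \eqref{eq:idem} to write $S=\bar C_\tau$. Then $Q$ is a
quaternion subalgebra of $C$ fixed pointwise by $\tau$, $C=Q\oplus Q\cdot u$, and
$S_{h+g}=S_h\cdot u$ for $h\in H$.

In particular $\tau(u)=w\cdot u$ with $w\in S_0$ and $n(w)=1$. From
$\tau^3=\id\ne\tau$ we get $w^{\cdot3}=1\neq w$, so Lemma \ref{le:w} yields
\eqref{eq:double}. Now $K\subseteq S_0\subseteq Q$ and $|G|\dim S_0=8$, which
leaves \eqref{eq:Z2} and \eqref{eq:Z22}. Finally, $w-1$ is a nonzero element of
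$S_0$ of norm $3$, so Lemma \ref{le:graded}(ii) applies if $\chr k=3$.
\end{proof}

\begin{theorem}\label{th:pivot}
If $S$ has a homogeneous pivot, then it is isomorphic, as a graded algebra, to
one of the following:
\begin{enumerate}
\item[(A)] $\calO_{\alpha,\beta}$, with its standard grading by $G=\bZ_3^2$ or
$G=\bZ_3$;
\item[(B)] $\Pet{\tau_{nst}}$ with $\Gamma(g,g,-2g)$, where $3g\ne0$ unless
$\chr k=3$;
\item[(C)] $\Pet{\tau_\omega}$ with $\Gamma(g_1,g_2,g_3)$, where the $g_i$ are
distinct and may be listed in any order.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a pivot $x\in S_h$, with $h=0$ if possible. Then $3h=0$ by
\eqref{eq:squares}, and $U$ is a graded subspace by Proposition
\ref{pr:Peirce}(i). The operator $T$ shifts degrees by $h$. It is not scalar,
since $S$ is not para-Hurwitz.

Suppose $h\ne0$. Any nonzero homogeneous $u\in U$ is a cyclic vector, because
$u$, $Tu$, $T^2u$ have distinct degrees $g$, $g+h$, $g+2h$. So these three
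elements are pivots, and $g\notin\langle h\rangle$ by the choice of $x$.
Corollary \ref{co:forms}(i) gives the standard $\bZ_3^2$-grading.

Suppose $h=0$, so that the homogeneous components of $U$ are invariant under $T$.
If there is only one and $T$ has a cyclic vector, Corollary \ref{co:forms}(i)
gives the standard $\bZ_3$-grading. Otherwise we use Corollary \ref{co:forms} as
follows.
\begin{itemize}
\item If $U$ has three components, apply (iii) to them, in any order.
\item If $U$ has two components, apply (ii) to them.
\item If $U$ has one component and no cyclic vector, apply (ii) to any invariant
decomposition. The characteristic polynomial $X^3-1$ of $\tau_{nst}|_U$ must then
have a multiple root, so $\chr k=3$.
\end{itemize}
In each case $S$ is identified with a Petersson algebra in which $e_1$ and
$e_2=e_1^2$ have degree $0$, and each $u_i$ is homogeneous, say of degree $g_i$.
By \eqref{eq:model}, $v_{i+2}$ has degree $g_i+g_{i+1}$, and this is $-g_{i+2}$
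by Lemma \ref{le:graded}(i). So the grading is $\Gamma(g_1,g_2,g_3)$. The first
case is (C), and the other two are (B).
\end{proof}

It only remains to pass to universal groups. The items below are numbered as in
\cite[Theorem 4.5]{Eld09}, and $\Gamma$ is defined in \eqref{eq:Gamma}.

\begin{theorem}[Elduque]\label{th:main}
Let $S=\oplus_{g\in G}S_g$ be a symmetric composition algebra over a field $k$,
nontrivially graded by its universal grading group $G$. One of the following
holds.
\begin{itemize}
\item $S=\bar C$ for a Hurwitz algebra $C$, and the grading is a grading of $C$.
\item $\dim S=2$, $G=\bZ_3$, $S_{\bar0}=0$, $S_{\bar1}=kx$ and
$S_{\bar2}=k(x*x)$, where $n(x)=0\ne n(x,x*x)$.
\item $S$ is an Okubo algebra and, up to isomorphism of graded algebras, it is in
this list:
\begin{enumerate}
\item $G=\bZ_2$. If $\chr k\ne3$, an algebra $\bar C_\tau$ as in
\eqref{eq:double}, graded by \eqref{eq:Z2}. If $\chr k=3$, $\Pet{\tau_{nst}}$
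with $\Gamma(\bar1,\bar1,\bar0)$.
\item $G=\bZ_2^2$ and $\chr k\neq3$: an algebra $\bar C_\tau$ as in
\eqref{eq:double}, graded by \eqref{eq:Z22}.
\item $G=\bZ_3$: some $\calO_{\alpha,\beta}$ with its standard $\bZ_3$-grading.
\item $G=\bZ_3$ and $\chr k=3$: $\Pet{\tau_{nst}}$ with
$\Gamma(\bar1,\bar1,\bar1)$.
\item $G=\bZ_3^2$: some $\calO_{\alpha,\beta}$ with its standard
$\bZ_3^2$-grading.
\item $G=\bZ_4$: $\Pet{\tau_{nst}}$ with $\Gamma(\bar1,\bar1,\bar2)$.
\item $G=\bZ$: $\Pet{\tau_\omega}$ with the $3$-grading $\Gamma(1,-1,0)$.
\item $G=\bZ$: $\Pet{\tau_{nst}}$ with the $5$-grading $\Gamma(1,1,-2)$.
\item $G=\bZ^2$: $\Pet{\tau_\omega}$ with $\Gamma\bigl((1,0),(0,1),(-1,-1)\bigr)$.
\item $G=\bZ\times\bZ_2$: $\Pet{\tau_\omega}$ with
$\Gamma\bigl((1,\bar0),(-1,\bar1),(0,\bar1)\bigr)$.
\end{enumerate}
In \textup{(7)}, \textup{(9)} and \textup{(10)}, $\chr k\ne3$ and $k$ contains a
primitive cube root of unity $\omega$. Both $\Pet{\tau_{nst}}$ and
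$\Pet{\tau_\omega}$ are isomorphic to $P_8(k)$.
\end{itemize}
\end{theorem}
\begin{proof}
If $\dim S=2$ or $S$ is para-Hurwitz, Proposition \ref{pr:small} gives one of the
first two alternatives. Otherwise $S$ is an Okubo algebra, by Corollary
\ref{co:dichotomy}. If $2G=0$ and $\chr k\ne3$, Proposition \ref{pr:doubling}
gives (1) or (2). So assume that $2G\neq0$ or $\chr k=3$. By Lemma
\ref{le:graded}(ii) and Proposition \ref{pr:doubling} there is a homogeneous
pivot, and Theorem \ref{th:pivot} applies. Its case (A) is (3) or (5).

In case (B), $G=\langle g\rangle$. If $g$ has order $2$ or $3$, then $\chr k=3$
and we obtain (1) or (4). Order $4$ gives (6). For any larger order, the degrees
$0,\pm g,\pm2g$ are distinct, and the components are those of (8).

In case (C), $\chr k\neq3$, so $2G\ne0$. Any two of the $g_i$ generate $G$, so at
most one is killed by $2$. Order them so that $2g_1\ne0\ne2g_2$. They are
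distinct, and two of them are opposite only if the third is $0$. Hence the
components are those of (7) if $g_3=0$, those of (10) if $g_3$ has order $2$, and
those of (9) if $2g_3\ne0$.

For (7)--(10), universality gives a homomorphism from $G$ to the listed group
that matches the degrees. It has an inverse, because the degrees in $G$ satisfy
the defining relations of that group. The last sentence of the theorem is
Corollary \ref{co:split}.
\end{proof}

\begin{remark}
The operator also distinguishes (3) from (4). In both cases $S_{\bar0}=kx+ky$.
The pivots in this subspace are the nonzero multiples of $x$ and of $y$, and
their operators are multiples of $T$ and of $(T^t)^{-1}$. All of these have a
cyclic vector in (3), and none does in (4). So no automorphism takes one of these
decompositions to the other.
\end{remark}

\begin{remark}
As in \cite{Eld09}, the first alternative of Theorem \ref{th:main} refers to the
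gradings of Hurwitz algebras, known from \cite{Eld98}. Their classification was
not used above, and its main case also follows from Theorem \ref{th:rigid}. Let
$C$ be a Cayley algebra as in that alternative, with $2G\ne0$, and let $x$ be a
homogeneous pivot of $\bar C$. Since $0\neq x*x=n(x,1)\bar x$, we have
$x\in C_0$, and we may assume $n(x,1)=1$. Then $x+y=1$ and $Tu=-u*1=u$. Any
homogeneous basis of $U$ on which $\delta$ takes the value $1$ therefore
identifies $C$ with $C(k)$, graded by some $\Gamma(g_1,g_2,g_3)$.
\end{remark}

\end{document}
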